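\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=30mm,vmargin=34mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\uZ}{\underline{\mathbb{Z}}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\THR}{THR}
\DeclareMathOperator{\TRR}{TRR}
\DeclareMathOperator{\TCR}{TCR}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\Fil}{Fil}
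\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[On the dihedral fixed points]{On the dihedral fixed points of real topological Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct motivic filtrations on the dihedral fixed points of real topological Hochschild homology, and on real topological cyclic homology, for every commutative ring with involution. If the ring is a double cover of its fixed ring, with arbitrary ramification, we express the graded pieces by the prismatic and syntomic cohomology of these two rings. For smooth algebras in characteristic $2$ with trivial involution, we compute all homotopy groups of the fixed points of the dihedral $2$-groups in terms of the de Rham--Witt complex.
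\end{abstract}

\maketitle

\section*{Introduction}

Real topological Hochschild homology is a construction of Hesselholt and Madsen \cite{HM15} which assigns an $O(2)$-spectrum $\THR(R,\alpha)$ to a ring $R$ with an anti-involution $\alpha$. Its purpose is to make trace methods available in Hermitian $K$-theory. Let $G=\Gal(\C/\R)\subset O(2)$. The invariants that one wants to compute are the $G$-spectra
\[
\TRR^r(R,\alpha)=\THR(R,\alpha)^{C_{2^{r-1}}},\qquad
\TCR=\lim_r\,\fib\big(\sR-\sF\colon \TRR^{r+1}\to\TRR^r\big).
\]
The $G$-fixed points of $\TRR^r$ are the fixed points of $\THR$ for the dihedral group $D_{2^{r-1}}$ of order $2^r$. Harpaz, Nikolaus and Shah have announced that $\TCR$ approximates real algebraic $K$-theory as closely as $\TC$ approximates algebraic $K$-theory; see the introductions of \cite{DMP24,Park}. We do not use this. We work at the prime $2$, since at an odd prime the geometric fixed points vanish after completion.

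H{\o}genhaven \cite{Hoe} singled out the homotopy groups of the dihedral fixed points as the problem to be solved before the real trace can be put to use. She took the first step by showing that $\pi_0$ of the geometric fixed points $\THR(R,\alpha)^{gG}$ is $R^\alpha/N(R)\otimes_R R^\alpha/N(R)$, where $N(x)=x+\alpha(x)$. Dotto, Moi, Patchkoria and Reeh \cite{DMPR} gave a formula for the whole spectrum $\THR^{gG}$. Dotto, Moi and Patchkoria \cite{DMP24} gave one for $\TCR^{gG}$ and treated perfect fields, and Dotto \cite{Dot} computed the geometric fixed points of $\TRR^r$ for all fields of characteristic $2$.

For commutative rings, the classical theory is now understood through the motivic filtrations of Bhatt, Morrow and Scholze \cite{BMS}. Park \cite{Park}, building on work with Hornbostel \cite{HP}, refined these to $\THR$ and $\TCR$ for quasisyntomic rings with \emph{trivial} involution. Angelini-Knoll, Kong and Quigley \cite{AKQ} extended his construction to ring spectra. Both works rest on covers whose homotopy Mackey functors are constant, and a non-trivial involution cannot become trivial on a faithfully flat cover. For general involutions, Yang \cite{Yang} has constructed a Hochschild--Kostant--Rosenberg filtration on real Hochschild homology. In this paper we treat $\TCR$ and all the $\TRR^r$, for all commutative rings and all involutions.

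Topology suggests what the answer should be. Let $\sigma$ be the sign representation of $G$ and let $\rho=1+\sigma$. By Dugger \cite{Dug}, Atiyah's Real $K$-theory has a filtration with quotients $\Sigma^{n\rho}H\uZ$. Bredon cohomology with coefficients in $\uZ$ is the cohomology of the orbit space. So the Real $K$-theory of a $G$-space $Z$ is assembled from the ordinary cohomology of $Z$ and of $Z/G$, whether or not the action is free. We show that the same happens for double covers in arithmetic, even when they are wildly ramified.

The paper is organized as follows. In Sections 1 and 2 we study a class of rings with involution for which $\THR$ is even, and we prove descent to this class. Sections 3, 4 and 5 contain the proofs of the three theorems below.

To state them, let $k$ be either $\Z$ or a perfect field of characteristic $2$, and let $E$ be one of the functors $\TRR^r$ or $\TCR$, completed at $2$. The underlying spectrum of $E(R,\alpha)$ has a motivic filtration, whose graded pieces we write as $\Sigma^{2n}E(n)(R)$. For $E=\THR$ the complex $E(n)(R)$ is the Nygaard graded piece $\cN^n(R)$ of prismatic cohomology. For $E=\TCR$ it is the syntomic cohomology $\Z_2(n)(R)$ of the $2$-completion of $R$.

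\begin{bigthm}\label{A}
Let $R$ be a commutative $k$-algebra with a $k$-linear involution $\alpha$. There is a natural filtration by $G$-spectra
\[
E(R,\alpha)=\Fil^0\leftarrow\Fil^1\leftarrow\cdots,\qquad
\gr^n\simeq\Sigma^{n\rho}E(n)(R,\alpha),
\]
where $E(n)(R,\alpha)$ is an $H\uZ$-module whose underlying complex is $E(n)(R)$, with the involution induced by $\alpha$. If $R$ is finitely generated over $k$, then the connectivity of $\Fil^n$ tends to infinity with $n$.
\end{bigthm}

The filtration commutes with filtered colimits of rings, after $2$-completion. It need not be complete without a finiteness hypothesis; see Remark \ref{incomplete}. The next theorem identifies the fixed points of the graded pieces.

\begin{bigthm}\label{B}
Let $(R,\alpha)$ be as in Theorem \ref{A}.
\begin{enumerate}
\item[(i)] If $\alpha=\id$, then the restriction $E(n)(R,\id)^G\to E(n)(R)$ is an equivalence.
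\item[(ii)] If $R$ is a projective $R^\alpha$-module of rank $2$, then the inclusion $R^\alpha\subset R$ induces an equivalence
\[
E(n)(R^\alpha)\simeq E(n)(R^\alpha,\id)^G\xrightarrow{\ \simeq\ }E(n)(R,\alpha)^G.
\]
\end{enumerate}
\end{bigthm}

For $\THR$ and $\TCR$ of quasisyntomic rings, part (i) is Park's description of the graded pieces. Part (ii) applies to every non-trivial involution of a Dedekind domain, and of a regular domain with regular fixed ring. In both cases the $n$th graded piece of $E(R,\alpha)^G$ is built from one copy of $\Sigma^nE(n)(R^\alpha)$ and one copy of $\Sigma^{n+i}E(n)(R)$ for each $1\le i\le n$. On geometric fixed points we get, for instance,
\[
\gr^n\TCR(R,\alpha)^{gG}\simeq\Sigma^n\cofib\big(\Z_2(n)(R)_{hG}\xrightarrow{\tr}\Z_2(n)(R^\alpha)\big).
\]
For other involutions, $E(n)(R,\alpha)^G$ need not be the cohomology of the fixed ring; see Remark \ref{new}.

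In general these theorems give a spectral sequence, whose differentials we do not determine. For smooth algebras in characteristic $2$ we obtain a complete answer, which refines Hesselholt's theorem \cite{Hes}.

\begin{bigthm}\label{C}
Let $R$ be a smooth algebra over a perfect field of characteristic $2$. For every $r\ge1$ there is an equivalence of $G$-spectra
\[
\TRR^r(R,\id)\simeq\bigvee_{i,j\ge0}\Sigma^{i\sigma+j\rho}H\underline{W_r\Omega^i_R}.
\]
\end{bigthm}

The equivalence depends on choices, and splits the natural filtration of Theorem \ref{A}. On fixed points it gives
\[
\pi_q\THR(R,\id)^{D_{2^{r-1}}}\cong\bigoplus_{i,j\ge0}\widetilde H^G_{q-j}\big(S^{(i+j)\sigma};\underline{W_r\Omega^i_R}\big).
\]
Here $\widetilde H^G_m(S^{n\sigma};\underline A)$ vanishes unless $0\le m\le n$. In that range it is the $2$-torsion $A[2]$ if $m$ is odd, $A/2$ if $m<n$ is even, and $A$ if $m=n$ is even.

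We borrow several ideas. Descent along the extraction of roots comes from \cite{BMS}, and its combination with the slice filtration from \cite{Park}. The right Kan extension which makes the construction functorial follows Hahn, Raksit and Wilson \cite{HRW}. The non-equivariant filtration on $\TR^r$ has been studied by Andriopoulos \cite{And}.

\begin{remark}
Throughout, rings are commutative $k$-algebras and involutions are $k$-linear. Spectra, complexes, tensor products and colimits are implicitly $2$-completed, except in the proof of Proposition \ref{descent}. Complexes are graded cohomologically. We write $\T$ for the circle group, so that $O(2)=\T\rtimes G$. The fixed point Mackey functor of a $G$-module $A$ is denoted $\underline A$. A Mackey functor with $\tr\circ\res=2$ is regarded as an $H\uZ$-module in the unique way.
\end{remark}

\section{Even $G$-spectra and their fixed points}

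For a $G$-spectrum $X$ we put
\[
\sP_nX=\Sigma^{n\rho}\tau_{\ge0}\Sigma^{-n\rho}X.
\]
This is the even part of the regular slice filtration. It is lax symmetric monoidal, complete and exhaustive. We have $X=\sP_nX$ if and only if the underlying spectrum of $X$ is $2n$-connective and $X^{gG}$ is $n$-connective. Following Hill and Meier \cite{HMe}, we call $X$ \emph{even} if the Mackey functors $\upi_{n\rho-1}X$ vanish for all $n$. We do not require $\upi_{n\rho}X$ to be constant.

\begin{lemma}\label{even}
\begin{enumerate}
\item[(i)] If the underlying spectrum of $X$ has no odd homotopy, then $\sP_nX/\sP_{n+1}X\simeq\Sigma^{n\rho}H\upi_{n\rho}X$.
\item[(ii)] If $X$ is even, then $\upi_{n\rho}X$ has injective restriction map and is an $H\uZ$-module. Conversely, $\Sigma^{n\rho}HM$ is even if $M$ has injective restriction map.
\item[(iii)] An extension of even $G$-spectra is even and induces short exact sequences on $\upi_{n\rho}$. If a tower $X_0\leftarrow X_1\leftarrow\cdots$ has even first term and even fibers, then its limit is even and surjects onto $X_0$ on $\upi_{n\rho}$.
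\item[(iv)] A completed wedge of even $G$-spectra is even.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $G$-spectrum $\Sigma^{n\rho}\tau_{\ge1}\Sigma^{-n\rho}X$ has $(2n+2)$-connective underlying spectrum and $(n+1)$-connective geometric fixed points, so it equals $\sP_{n+1}X$.

(ii) By the cofiber sequence $G_+\to S^0\to S^\sigma$, the kernel of the restriction on $\pi^G_{n\rho}X$ is the image of $\pi^G_{n\rho+\sigma}X=\pi^G_{(n+1)\rho-1}X$. The element $\tr\res x-2x$ lies in this kernel. For the converse, the only group $\pi^G_{m\rho-1}HM$ which can be non-zero is $\pi^G_\sigma HM=\ker(\res)$.

(iii) For an extension $X'\to X\to X''$, the boundary $\upi_{n\rho+1}X''\to\upi_{n\rho}X'$ vanishes, because the source has zero underlying group and the target has injective restriction. The statement on towers follows from the Milnor sequence.

(iv) The homotopy groups of a $2$-complete spectrum receive no non-zero map from $\Z/2^\infty$, and the same then holds for a direct sum of such groups. Hence completing the wedge creates no homotopy in degrees where there was none.
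\end{proof}

Let $X$ be an $O(2)$-spectrum, and let $E\mathcal R=S(\C^\infty)$ be the universal space for the subgroups which meet $\T$ trivially. For a closed subgroup $C\subset\T$ we have the $G$-spectra
\[
X^{hC}=F(E\mathcal R_+,X)^C,\qquad X^{tC}=\big(\widetilde{E\mathcal R}\wedge F(E\mathcal R_+,X)\big)^C.\]
The fiber of $X^{hC}\to X^{tC}$ is the orbit spectrum $X_{hC}$ if $C$ is finite, and $\Sigma^\sigma X_{h\T}$ if $C=\T$. These constructions depend only on $X$ as a $G$-spectrum parametrized by $B\T=\C P^\infty$, with $G$ acting by conjugation. The orbit functors preserve connectivity. For $X=\THR(R,\alpha)$, the real cyclotomic structure and the dihedral Tate orbit lemma give
\begin{equation}\label{pullback}
\TRR^{r+1}(R,\alpha)\simeq X\times_{X^{tC_2}}X^{hC_2}\times_{X^{tC_4}}\cdots\times_{X^{tC_{2^r}}}X^{hC_{2^r}}.
\end{equation}
The map $\sR$ drops the last factor, so its fiber is $X_{hC_{2^r}}$. The map $\sF$ drops the first factor and restricts to the next smaller subgroup on the others. We refer to Quigley and Shah \cite{QS} for this real version of \cite{NS}.

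\begin{lemma}\label{circle}
Let $X$ be an $O(2)$-spectrum which is even and bounded below as a $G$-spectrum. Then $X^{h\T}$, $X_{h\T}$ and $X^{t\T}$ are even. The Mackey functor $\upi_{n\rho}X_{h\T}$ has a natural finite filtration with quotients $\upi_{m\rho}X$ for $m\le n$.
\end{lemma}

\begin{proof}
The circle acts on the filtration $\sP_*X$. On a quotient $\Sigma^{m\rho}HM$ the action amounts to a local system of Mackey functors on $\C P^\infty$. This space is simply connected and has connected fixed points, and $M$ has injective restriction. So the local system is canonically constant. Now $\C P^\infty$ has one cell of type $j\rho$ for each $j\ge0$. Hence the orbits of the quotient are built from the $\Sigma^{(m+j)\rho}HM$, and its fixed points are the limit of a tower with fibers $\Sigma^{(m-j)\rho}HM$. We have $X^{h\T}=\lim_m(X/\sP_mX)^{h\T}$, and $(\sP_mX)_{h\T}$ is $m$-connective for $m\ge0$. The claims for $X^{h\T}$ and $X_{h\T}$ now follow from Lemma \ref{even}. Finally, $X^{t\T}$ is an extension of $\Sigma^\rho X_{h\T}$ by $X^{h\T}$.
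\end{proof}

\begin{definition}
A ring with involution $(S,\alpha)$ is \emph{even} if it is flat over $k$, its $2$-completion is quasiregular semiperfectoid, and $\THR(S,\alpha)$ is even. We then put $\cN^n(S,\alpha)=\upi_{n\rho}\THR(S,\alpha)$.
\end{definition}

We shall use the following theorem of Park \cite[Theorem 1.2]{Park}: if $S$ is quasiregular semiperfectoid, then $\THR(S,\id)$ is even and its Mackey functors $\upi_{n\rho}$ are constant.

For an even ring $S$, we define $\Fil^n\TRR^{r+1}(S,\alpha)$, for $n\ge0$, by applying $\sP_n$ to every term of \eqref{pullback}. This filtration is complete and multiplicative, and $\sR$ and $\sF$ preserve it. The motivic filtration on $\TR^{r+1}$ is obtained from the same formula, with $\tau_{\ge2n}$ in place of $\sP_n$, by quasisyntomic descent and left Kan extension.

\begin{prop}\label{pieces}
Let $(S,\alpha)$ be an even ring. Then $\Fil^0\TRR^r(S,\alpha)=\TRR^r(S,\alpha)$, and
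\[
\gr^n\TRR^r(S,\alpha)\simeq\Sigma^{n\rho}\TRR^r(n)(S,\alpha)
\]
for a natural $H\uZ$-module $\TRR^r(n)(S,\alpha)$. The involution on its underlying complex is the one induced by $\alpha$. We have $\TRR^1(n)=\cN^n$ and
\begin{equation}\label{built}
\fib\big(\sR\colon\TRR^{r+1}(n)\to\TRR^r(n)\big)\simeq\fib(B'\to B),
\end{equation}
where $B'$ and $B$ have natural finite filtrations with quotients $\cN^m$ for $0\le m\le n$ and for $0\le m<n$, respectively.
\end{prop}

\begin{proof}
Let $X=\THR(S,\alpha)$. Let $L$ be $\C$, with $z\in\T$ acting by $z^{2^r}$ and $G$ acting by conjugation. Then $X'=S^{-L}\wedge X$ is even, with $\upi_{m\rho}X'=\cN^{m+1}$. The cofiber sequence $S(L)_+\to S^0\to S^L$ gives cofiber sequences
\[
X'^{h\T}\to X^{h\T}\to X^{hC_{2^r}},\qquad X'^{t\T}\to X^{t\T}\to X^{tC_{2^r}}.
\]
On underlying homotopy groups, the left hand maps are multiplication by the Euler class of $L$. We claim that they are injective. If $k=\Z$, they induce multiplication by $2^r$ on the associated graded of the Nygaard filtration, and $\pi_*\THH(S)$ is torsion free by \cite[Theorem 7.1]{BMS}. If $k$ is a field, the Euler class is $2^r$ times a class which is invertible in $\pi_*\TP(S)$, and $\pi_*\TC^-(S)\subset\pi_*\TP(S)$ is torsion free by \cite[\S8]{BMS}. This proves the claim.

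By Lemmas \ref{even} and \ref{circle}, the left hand maps are then injective on $\upi_{n\rho}$, with cokernels $\upi_{n\rho}X^{hC_{2^r}}$ and $\upi_{n\rho}X^{tC_{2^r}}$. So these two Mackey functors are $H\uZ$-modules, and all terms of \eqref{pullback} have underlying homotopy in even degrees. By Lemma \ref{even}(i), we may take $\TRR^{r+1}(n)$ to be the derived pullback of the Mackey functors $\upi_{n\rho}$ of these terms.

Now compare the two short exact sequences
\begin{gather*}
0\to\upi_{n\rho}X'^{h\T}\to\upi_{n\rho}X'^{t\T}\to B'\to0,\qquad B'=\upi_{(n-1)\rho}X'_{h\T},\\
0\to\upi_{n\rho}X^{h\T}\to\upi_{n\rho}X^{t\T}\to B\to0,\qquad B=\upi_{(n-1)\rho}X_{h\T}.
\end{gather*}
This gives \eqref{built}, and the filtrations come from Lemma \ref{circle}. For $n<0$ both $B'$ and $B$ vanish. So applying $\sP_0$ does not change the fiber of $X^{hC_{2^r}}\to X^{tC_{2^r}}$, and $\Fil^0$ is the whole spectrum.

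If $\alpha=\id$, then $G$ acts trivially on the underlying groups of all these Mackey functors, by Park's theorem and the proof of Lemma \ref{circle}. In general the action differs from this one by the map induced by $\alpha$.
\end{proof}

\section{Extracting roots}

We often omit the involution from the notation in this section and the next. Recall that $\THR$, as a functor of commutative $G$-ring spectra, preserves pushouts and sifted colimits. There is a natural augmentation $\THR(A)\to A$, which is equivariant for the trivial action of $\T$ on $A$.

Fix a finite $G$-set $Y$. Let $M=\N^Y$ and $M_\infty=\N[\frac12]^Y$, and put
\[
A_0=\Sigma^\infty_+M,\qquad A_\infty=\Sigma^\infty_+M_\infty,\qquad A=\THR(A_0)=\Sigma^\infty_+\SP(Y\times\T).
\]
Here $\SP$ denotes the free commutative monoid on a $G$-space. The $M$-set $M_\infty$ is free on the $G$-set of elements with all coordinates less than $1$. In particular $A_0\to A_\infty$ has an $A_0$-linear retraction. Given a ring with involution $R$ and a $G$-map $Y\to R$, we say that
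\[
R'=R\otimes_{\Z[M]}\Z[M_\infty]
\]
is obtained from $R$ by \emph{extracting roots}. We write $R^\bullet$ for the \v Cech nerve of $R\to R'$. Each $R^m$ is again obtained from $R$ by extracting roots.

\begin{lemma}\label{roots}
The augmentation $\THR(A_\infty)\to A_\infty$ is a $2$-adic equivalence. Consequently $\THR(R')\simeq\THR(R)\wedge_AA_\infty$, where $A\to A_\infty$ is the composite $A\to A_0\to A_\infty$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is an orbit. The statement on underlying spectra is \cite[Proposition 11.7]{BMS}. If $Y$ is a point, the geometric fixed points of the source are the suspension spectrum of the bar construction $B(M_\infty,M_\infty,M_\infty)$, where the middle factor acts on both sides through multiplication by $2$. This map is an isomorphism, so the bar construction is $M_\infty$. If $Y=G$, the dihedral nerve of $M_\infty$ is coinduced from the cyclic nerve of $\N[\frac12]$. So the statement on geometric fixed points is the underlying statement for a point.
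\end{proof}

By an \emph{even cell} we mean a $G$-spectrum $S^{n\rho}$ or $G_+\wedge S^{2n}$ with $n\ge0$.

\begin{prop}\label{free}
Let $S'$ be obtained from an even ring $S$ by extracting roots. Then $\THR(S')$ is a free $\THR(S)$-module on a wedge of even cells, one of which is the unit. Hence $S'$ is even, and
\[
\Fil^n\TRR^r(S)\simeq\Tot\Fil^n\TRR^r(S^\bullet).
\]
\end{prop}

\begin{proof}
Let $X=\THR(S)$. The augmentation $X\to H\underline S$ is split surjective on $\upi_0$ and an isomorphism on the underlying $\pi_0$. Since $\upi_0X$ has injective restriction, it identifies $H\underline S$ with $X/\sP_1X$. Put $N=X\wedge_AA_0$. Then
\[
N\wedge_XH\underline S\simeq H\underline S\wedge_{A_0}(A_0\wedge_AA_0),\qquad
A_0\wedge_AA_0\simeq\Sigma^\infty_+\SP(Y\times\C P^1),
\]
because the unreduced suspension of $\T$ is $\C P^1$ with complex conjugation.

We have $\SP(\C P^1)=\coprod_j\C P^j$, and adding the base point is the standard inclusion $\C P^{j-1}\subset\C P^j$. Filter $\SP(Y\times\C P^1)$ by the number of points different from the base points. The quotients are $M_+$ smashed with a wedge of spheres $S^{\bigoplus_y\C^{j_y}}$, indexed by tuples $(j_y)\in\N^Y$. The group $G$ acts by permutation and conjugation. An invariant tuple contributes a sphere $S^{n\rho}$, and the other tuples contribute induced spheres of even dimension. So $N\wedge_XH\underline S$ is built from even cells as an $H\underline S$-module. The attaching maps vanish by Lemma \ref{even}, and thus it is free on these cells.

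The filtration $N\wedge_X\sP_mX$ of $N$ is complete, by connectivity. Its $m$th quotient is $\Sigma^{m\rho}H\cN^m(S)$ smashed with the same wedge of even cells, and so is even. By Lemma \ref{even}(iii) we can lift the generators of $N\wedge_XH\underline S$ to $N$, and we lift the bottom one to the unit. The resulting map from a free $X$-module to $N$ is an equivalence on all quotients of the filtration, hence an equivalence.

By Lemma \ref{roots}, $\THR(S')\simeq N\wedge_{A_0}A_\infty$. This is free on even cells as well, and it is even by Lemma \ref{even}(iv). Extracting roots is a quasisyntomic cover and preserves semiperfectness modulo $2$, so $S'$ is even.

The map $X\to\THR(S')$ has an $X$-linear retraction, and $\THR(S^\bullet)$ is its \v Cech nerve. Therefore $\cN^m(S)\to\cN^m(S^\bullet)$ is a resolution for every $m$. By \eqref{built}, descent holds for $\gr^n\TRR^r$, and by completeness it holds for $\Fil^n\TRR^r$.
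\end{proof}

\begin{prop}\label{descent}
For every ring with involution $R$ and every extraction of roots, the map $\TRR^r(R)\to\Tot\TRR^r(R^\bullet)$ is an equivalence.
\end{prop}

\begin{proof}
In this proof we do not complete. Let $X=\THR(R)$, let $K=\fib(A\to A_\infty)$ and let $I=\fib(A\to A_0)$. All smash products are taken over $A$. By Lemma \ref{roots}, the fiber of $X\to\Tot_{j-1}\THR(R^\bullet)$ is $2$-adically equivalent to $X\wedge K^{\wedge j}$. Now $\TRR^r$ is a finite extension of orbit spectra. So it suffices to show, for each finite $C\subset\T$, that the tower $(X\wedge K^{\wedge j})_{hC}$ has pro-zero homotopy Mackey functors.

The retraction of $A_0\to A_\infty$ shows that $K\to A$ factors through $I$. So, with $N=X\wedge K^{\wedge j}$, the transition map $X\wedge K^{\wedge(j+i)}\to N$ factors through $N\wedge I^{\wedge i}$. As $i$ varies, these spectra are uniformly bounded below, and taking orbits preserves connectivity. It is therefore enough to show that the tower $N\wedge I^{\wedge i}$ has pro-zero homotopy Mackey functors. Its underlying connectivity tends to infinity, since the underlying spectrum of $I$ is $1$-connective. It remains to consider geometric fixed points.

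The ring $\pi_0A^{gG}$ is $\Z[M^G]\otimes_{\Z[M]}\Z[M^G]$, where $M$ acts through the norm $M\to M^G$. It surjects onto $\pi_0A_0^{gG}=\Z[M^G]$. The kernel is generated by the finitely many elements $x\otimes1-1\otimes x$ with $x\in Y^G$. Their squares are divisible by $2$, because $x^2\otimes1=1\otimes x^2$. The homotopy groups of $N^{gG}$ are killed by $2$, since $N$ is an $H\uZ$-module. So each of them has a finite filtration whose quotients are $\pi_0A_0^{gG}$-modules.

For an $A_0^{gG}$-module $N'$, the map $N'\wedge_{A^{gG}}I^{gG}\to N'$ is null. Hence the tower becomes pro-zero when $N^{gG}$ is replaced by any of its Postnikov truncations. Since $I^{gG}$ is connective, this completes the proof.
\end{proof}

\section{The motivic filtration}

For a finite $G$-set $Y$, let $k[Y]$ be the polynomial ring with the involution which permutes the variables. We call these rings \emph{polynomial}, and we allow all equivariant $k$-algebra maps between them.

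Let $\cE$ be the category of even rings of cardinality at most $|k|+\aleph_0$. For a polynomial ring $P$ we define
\[
\Fil^n\TRR^r(P)=\lim_{P\to S,\ S\in\cE}\Fil^n\TRR^r(S).
\]
The $H\uZ$-modules $\TRR^r(n)(P)$ and $\cN^n(P)$ are defined by the same limit. These definitions are functorial and multiplicative, and \eqref{built} continues to hold.

Let $k_\infty=\Z[2^{1/2^\infty}]$ if $k=\Z$, and $k_\infty=k$ otherwise. The ring $P^0=k_\infty[Y^{1/2^\infty}]$ is obtained from $P=k[Y]$ by extracting roots. Let $P^\bullet$ be the \v Cech nerve of $P\to P^0$, and $k_\infty^\bullet$ that of $k\to k_\infty$.

\begin{lemma}\label{cech}
The rings $P^m$ are even, and $\Fil^n\TRR^r(P)\simeq\Tot\Fil^n\TRR^r(P^\bullet)$. This is a complete filtration of $\TRR^r(P)$, and its underlying filtration is the motivic filtration of $\TR^r(P)$.
\end{lemma}

\begin{proof}
The $2$-completion of $P^0$ is perfectoid, and $\THR(P^0)\simeq\THR(k_\infty)\wedge A_\infty$ by Lemma \ref{roots}. So $P^0$ is even by Park's theorem, and all the $P^m$ are even by Proposition \ref{free}.

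By the same proposition, $S\mapsto S\otimes_PP^m$ takes even $P$-algebras to even $P^m$-algebras. It is left adjoint to the forgetful functor, and so it is an initial functor. Writing $\Phi=\Fil^n\TRR^r$, we get
\[
\Tot\Phi(P^\bullet)\simeq\Tot\lim_{P\to S}\Phi(S\otimes_PP^\bullet)\simeq\lim_{P\to S}\Tot\Phi(S\otimes_PP^\bullet)\simeq\lim_{P\to S}\Phi(S).
\]
Proposition \ref{descent} identifies $\Fil^0$ with $\TRR^r(P)$. The motivic filtration of $\TR^r(P)$ maps naturally to the underlying filtration. This map is an equivalence because $P\to P^0$ is a quasisyntomic cover.
\end{proof}

We now compute the graded pieces for $r=1$. The complex $\cN^j(k)$ is $k$ if $k$ is a field. For $k=\Z$ it is $\Z_2$ if $j=0$, and $\Sigma^{-1}\Z_2/j$ if $j>0$; see \cite{BL}.

\begin{prop}\label{formula}
There is an equivalence of graded $\cN^*(k)\otimes H\uZ$-modules which in weight $n$ reads
\[
\cN^n(k[Y])\simeq\bigvee_{J\subset Y}\cN^{n-|J|}(k)\otimes_\Z\big(S^{-\R^J}\wedge H\underline{\Z[Y]}\big),
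\]
where $G$ permutes the wedge summands. After base change along $\cN^*(k)\to k$, the underlying complex of the summand indexed by $J$ becomes the summand $k[Y]\,dy_J$ of $\Sigma^{-|J|}\Omega^{|J|}_{k[Y]/k}$. Moreover, the product map
\[
\cN^*(k[Y])\otimes_{\cN^*(k)\otimes H\uZ}\cN^*(k[Y'])\to\cN^*(k[Y\sqcup Y'])
\]
is an equivalence.
\end{prop}

\begin{proof}
By Proposition \ref{free} and the proof of Lemma \ref{cech}, $\THR(P^m)$ is free over $\THR(k_\infty)$ on even cells. So $\cN^n(P^m)$ is a completed sum of constant and induced Mackey functors. In particular it is the fixed point Mackey functor of its underlying $G$-module. By Proposition \ref{pieces}, this module is $\pi_{2n}\THH(P^m)$ with the involution induced by that of $P^m$. The problem is now algebraic.

Let $Q^\bullet$ be the \v Cech nerve of $\Z[x]\to\Z[x^{1/2^\infty}]$, and let $C_n^\bullet=\pi_{2n}\HH(Q^\bullet/\Z)$. The groups $C^m_n$ are torsion free, and the odd homotopy of $\HH(Q^m/\Z)$ vanishes. By flat descent, the cohomology of $C_n^\bullet$ is $\Omega^n_{\Z[x]}$, placed in degree $n$; see \cite[\S\S3--5]{BMS}. The K\"unneth theorem gives an isomorphism of cosimplicial graded $G$-modules
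\[
\pi_{2*}\THH(P^\bullet)\cong\pi_{2*}\THH(k_\infty^\bullet)\otimes\bigotimes_{y\in Y}C_*^\bullet,
\]
where $G$ acts by permuting the factors indexed by $Y$.

Torsion free $2$-complete groups are projective among $2$-complete groups, and they are closed under kernels. So a quasi-isomorphism between complexes of such groups is a homotopy equivalence. It follows that $C^\bullet_*$ is cosimplicially homotopy equivalent to
\[
D^\bullet=\Z[x]\oplus\Z[x]\,dx\otimes\widetilde C^\bullet(S^1),
\]
where $dx$ has weight $1$ and $\widetilde C^\bullet(S^1)$ denotes the reduced cochains on the simplicial circle. In the same way $\pi_{2j}\THH(k_\infty^\bullet)$ is homotopy equivalent to a complex in degrees $0$ and $1$ which represents $\cN^j(k)$.

The levelwise tensor power of a cosimplicial homotopy commutes with permutations of the factors. We may therefore replace $C^\bullet_*$ by $D^\bullet$ before passing to fixed point Mackey functors. We have
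\[
\bigotimes_{y\in Y}D^\bullet=\bigoplus_{J\subset Y}\Z[Y]\otimes\widetilde C^\bullet\big((S^1)^{\wedge J}\big),
\]
and $(S^1)^{\wedge J}$ is a simplicial model of $S^{\R^J}$. The fixed point Mackey functors of the cochains on a simplicial $G$-set are its Bredon cochains. This proves the formula. The other two statements follow because the equivalence was constructed as a tensor product over the elements of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
First let $P=k[Y]$ and $d=|Y|$. For an invariant subset $J\subset Y$, the representation $\R^J$ is contained in $|J|\rho$. So the wedge of the spheres $S^{|J|\rho-\R^J}$ is connective. Also $\Sigma^{j\rho}\cN^j(k)\otimes H\uZ$ is $\max(0,j-1)$-connective. By Proposition \ref{formula}, $\gr^n\THR(P)$ is $\max(0,n-d-1)$-connective.

By \eqref{built}, $\gr^n\TRR^r(P)$ is a finite extension of the spectra $\Sigma^{(n-m)\rho}\gr^m\THR(P)$ with $m\le n$ and $\Sigma^{(n-m)\rho-1}\gr^m\THR(P)$ with $m<n$. Since the filtration is complete, $\Fil^n\TRR^r(P)$ is $\max(0,n-d-2)$-connective, for all $r$. We define
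\begin{equation}\label{TCR}
\Fil^n\TCR(P)=\lim_r\,\fib\big(\sR-\sF\colon\Fil^n\TRR^{r+1}(P)\to\Fil^n\TRR^r(P)\big),
\end{equation}
and we define $\TCR(n)(P)$ in the same way. Then, for either choice of $E$,
\begin{equation}\label{bound}
\Fil^nE(P)\ \text{ is }\ \max(-2,n-d-4)\text{-connective.}
\end{equation}

We check that \eqref{TCR} refines the filtration of \cite{BMS}. Let $S$ be even and $X=\THH(S)$. As in the proof of \cite[Theorem II.4.10]{NS}, the underlying spectrum of the fiber of $\sR-\sF$ is the fiber of
\[
\mathrm{can}-\varphi\colon\tau_{\ge2n}X^{hC_{2^r}}\to\tau_{\ge2n}X^{tC_{2^r}}.
\]
The limits of $X^{hC_{2^r}}$ and $X^{tC_{2^r}}$ are $\TC^-(S)$ and $\TP(S)$. All of these spectra have even homotopy, so the limits commute with truncation. Hence the underlying complex of $\TCR(n)(P)$ is $\Z_2(n)(P)$.

We extend $\Fil^nE$ and $E(n)$ to all rings with involution by left Kan extension from polynomial rings. Concretely, we allow infinitely many variables by filtered colimits. We then evaluate on a simplicial polynomial ring $P_\bullet\to R$ such that $P_\bullet\to R$ and $P_\bullet^G\to R^\alpha$ are both weak equivalences, and we take the geometric realization. For such a resolution $H\underline R\simeq|H\underline{P_\bullet}|$.

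The functor $\TRR^r$ preserves sifted colimits, since $\THR$ and its orbit spectra do. The same holds for $\TCR$ modulo $2$. On underlying spectra this is \cite[Theorem 2.7]{CMM}. On geometric fixed points it follows from \cite[Theorem A]{DMP24}, which expresses $\TCR(A)^{gG}$, for bounded below $A$, as a natural equalizer of two maps
\[
\big(A\wedge_{N_e^{C_2}A}N_e^{C_2}(A^{gG})\big)^{C_2}\rightrightarrows A^{gG}\wedge_AA^{gG}.
\]
So $\Fil^0E(R)=E(R)$. The underlying complexes are the asserted ones, because $\cN^n$ and $\Z_2(n)$ are left Kan extended from polynomial rings; see \cite[Theorem 5.1]{AMMN} and \cite{BL}.

Finally, let $R$ be finitely generated over $k$. We claim that each $P_m$ can be chosen to have a finite number $d_m$ of variables. By Noether's theorem the fixed ring of a finitely generated $k$-algebra is finitely generated, so we can choose $P_0$. We then attach cells, one dimension at a time. At each stage, the homotopy groups to be killed in degree $m$ are subquotients of ideals in the noetherian rings $P_m$ and $P_m^G$. So finitely many free and fixed cells suffice, which proves the claim.

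By \eqref{bound}, all the spectra $\Fil^nE(P_m)$ are $(-2)$-connective. Thus only those with $m\le q+2$ contribute to $\upi_q\Fil^nE(R)$. By \eqref{bound} again, this Mackey functor vanishes as soon as $n>q+4+\max_{m\le q+2}d_m$.
\end{proof}

\section{The graded pieces and the fixed ring}

We restore the involution to the notation. Thus $\cN^n(R,\alpha)$ is an $H\uZ$-module, and $\cN^n(R)$ is its underlying complex. The functor $\cN^*(-,-)$ is defined on simplicial polynomial rings with involution, and it takes values in graded commutative algebras over $\cN^*(k)\otimes H\uZ$. It preserves sifted colimits by construction, and finite coproducts by Proposition \ref{formula}. Hence it preserves homotopy pushouts.

\begin{proof}[Proof of Theorem \ref{B}]
Both statements are compatible with filtered colimits. In (ii), the $R^\alpha$-algebra $R$ and its involution descend to every sufficiently large finitely generated subalgebra $R_0\subset R^\alpha$. The fixed ring of the descended algebra is $R_0$, because its quotient by $R_0$ is an invertible module and so injects into $R/R^\alpha$. We may therefore assume that $R$ is finitely generated.

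By \eqref{built}, the case of $\TRR^r$ follows from the case of $\THR$. Geometric realization commutes with sequential limits of uniformly bounded below spectra. So formula \eqref{TCR} holds for finitely generated rings, and the case of $\TCR$ follows as well. It remains to prove both statements for $\cN^n$.

(i) For a polynomial ring with trivial involution, the statement is immediate from Proposition \ref{formula}. Every $(R,\id)$ has a resolution by such rings. Equivalently, we have
\begin{equation}\label{constant}
\cN^*(R,\id)\simeq\cN^*(R)\otimes_\Z H\uZ.
\end{equation}

(ii) Let $c\colon\cN^*(R^\alpha)\to\cN^*(R,\alpha)^G$ be the map in the statement. We begin with the universal double cover $P=k[y,\bar y]$. Its fixed ring is $P^\alpha=k[e_1,e_2]$, where $e_1=y+\bar y$ and $e_2=y\bar y$. The map $c$ is a map of non-negatively graded $\cN^*(k)$-modules, so we may test it after base change along $\cN^*(k)\to k$. The source then becomes $\Sigma^{-n}\Omega^n_{P^\alpha/k}$ in weight $n$. By Proposition \ref{formula}, $\cN^*(P,\alpha)$ becomes the tensor product of $k$ with
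\[
H\underline{\Z[y,\bar y]},\qquad G_+\wedge\Sigma^{-1}H\Z[y,\bar y],\qquad\Sigma^{-\rho}H\underline{\Z[y,\bar y]}
\]
in weights $0$, $1$ and $2$, and it vanishes in higher weights.

In each of the three cases the fixed points are concentrated in degree $n$, and restriction identifies them with the invariant forms in $\Omega^n_{\Z[y,\bar y]}$. This is clear for $n=0$ and $n=1$. For $n=2$, the invariant monomials contribute nothing, since $(\Sigma^{-\rho}H\uZ)^G=0$. A free orbit $\{m,\bar m\}$ of monomials contributes the form $(m-\bar m)\,dy\,d\bar y$.

The invariant forms are exactly the forms on the quotient. Indeed, an invariant $1$-form is $f\,dy+\bar f\,d\bar y$ for a unique $f$. If we write $f=g+h\bar y$ with $g$ and $h$ invariant, it equals $g\,de_1+h\,de_2$. An invariant $2$-form is an invariant multiple of $(y-\bar y)\,dy\,d\bar y=de_1\,de_2$. The invariant forms are a saturated subgroup of all forms, so their inclusion remains injective after tensoring with $k$.

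Thus the restriction map is injective, and its image is that of the pullback $\Omega^n_{P^\alpha/k}\to\Omega^n_{P/k}$, which is also injective. The composite $\res\circ c$ is this pullback. So $c$ is an equivalence for $P$.

Next suppose that $R$ has an $R^\alpha$-basis of the form $1,y$. Then $R=R^\alpha\otimes_{P^\alpha}P$. This is a homotopy pushout both on underlying rings and on fixed rings, since $P$ is free over $P^\alpha$. The functor $(-)^G$ from $H\uZ$-modules to complexes preserves colimits and is $\Z$-linear. Using \eqref{constant}, we obtain
\[
\cN^*(R,\alpha)^G\simeq\cN^*(R^\alpha)\otimes_{\cN^*(P^\alpha)}\cN^*(P,\alpha)^G\simeq\cN^*(R^\alpha).
\]

In general, such a basis exists Zariski locally on $R^\alpha$. For $f\in R^\alpha$ we have $R[1/f]=R\otimes_{k[x]}k[x^{\pm1}]$ and $\cN^*(k[x^{\pm1}])\simeq\cN^*(k[x])[1/x]$. By \eqref{constant} and preservation of pushouts, the source and target of $c$ commute with inverting $f$. So the cofiber of $c$ is a $2$-complete $R^\alpha$-module which is locally zero modulo $2$, and it vanishes.
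\end{proof}

\begin{remark}\label{new}
The hypothesis in (ii) cannot be dropped. Let $k$ be a field and $P=k[y,\bar y,z,\bar z]$. By Proposition \ref{formula}, the map induced by $c$ on $H^1$ in weight $1$ is $\Omega^1_{P^\alpha}\to(\Omega^1_P)^G$. In bidegree $(1,1)$ the target has dimension $4$. The image is spanned by the three forms $(y+\bar y)\,d(z+\bar z)$, $(z+\bar z)\,d(y+\bar y)$ and $d(yz+\bar y\bar z)$.
\end{remark}

\begin{example}
Let $(R,\alpha)$ be a ring of algebraic integers with involution whose $2$-completion is the valuation ring of a ramified quadratic extension $L/K$ of $2$-adic fields, with its Galois action. Examples are $\Z[i]$ and $\Z[\sqrt2]$. For $n\ge2$, the complexes $\Z_2(n)(R)$ and $\Z_2(n)(R^\alpha)$ are the Galois cohomology of $L$ and $K$; see \cite{BM}. By Theorem \ref{B} and Galois descent, the fixed points of $\TCR(n)(R,\alpha)$ are its homotopy fixed points, and they are bounded. So its geometric fixed points are the Tate construction, which vanishes.

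Only two graded pieces of $\TCR(R,\alpha)^{gG}$ remain. By Theorem \ref{B},
\[
\TCR(0)(R,\alpha)\simeq H\underline{\Z_2}\vee\Sigma^{-1}H\underline{\Z_2},\qquad
\TCR(1)(R,\alpha)\simeq\Sigma^{-1}H\underline U,
\]
where $U$ is the group of principal units of $L$. Hence there is a cofiber sequence
\[
\tau_{\ge0}U^{tG}\to\TCR(R,\alpha)^{gG}\to\bigvee_{q\ge-1}\Sigma^qH\F_2.
\]
By local class field theory, the left hand term has homotopy $\Z/2$ in every degree $q\ge0$.
\end{example}

\section{Smooth algebras in characteristic two}

In this section $k$ is a perfect field of characteristic $2$ and $R$ is a smooth $k$-algebra. We have $\pi_*\TR^r(k)=W_r(k)[\mu]$ with $\mu$ of degree $2$, and $\mu$ becomes invertible in $\THH(k)^{tC_{2^r}}$; see \cite{HM97}. Hesselholt's theorem \cite[Theorem B]{Hes} states that
\[
W_r\Omega^*_R[\mu]\cong\pi_*\TR^r(R).
\]
On $W_r\Omega^*_R$, the differential $d$ is induced by the circle action and the Verschiebung $\sV$ by the transfer. We first place this isomorphism in the motivic filtration. Let $C_r(n)$ be the underlying complex $\TRR^r(n)(R)$.

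\begin{lemma}\label{dRW}
The complex $C_r(n)$ lies in degrees $\le n$, and multiplication by $\mu$ identifies $C_r(n-1)$ with $\tau^{\le n-1}C_r(n)$. The natural maps
\[
H^n(C_r(n))\leftarrow\pi_n\Fil^n\TR^r(R)\to\pi_n(\TR^r(R)/\mu)\cong W_r\Omega^n_R
\]
are isomorphisms.
\end{lemma}

\begin{proof}
We use the following results of \cite[\S8]{BMS}. Up to the shift by $2n$, the $n$th graded pieces of $\TP(R)$ and $\TC^-(R)$ are $W\Omega_R$ and its Nygaard filtration $\cN^{\ge n}$. The divided Frobenius $\varphi_n\colon\cN^{\ge n}\to W\Omega_R$ restricts to $2\varphi_{n+1}$ on $\cN^{\ge n+1}$, and it induces $\cN^n\simeq\tau^{\le n}(W\Omega_R/2)$.

In particular $C_r(n)$ lies in degrees $\le n$, by \eqref{built}. The cofiber of $\varphi_n$ has a complete filtration with quotients $\tau^{>m}(W\Omega_R/2)$ for $m\ge n$, so it lies in degrees $>n$.

The weight $n$ piece of the map $\THH(R)^{hC_{2^r}}\to\THH(R)^{tC_{2^{r+1}}}$ is
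\[
\cofib\big(2^r\colon\cN^{\ge n+1}\to\cN^{\ge n}\big)\to W\Omega_R/2^{r+1}.
\]
Its cofiber is the cofiber of a map $\cofib(\varphi_{n+1})\to\cofib(\varphi_n)$, and so it lies in degrees $>n$. By \eqref{pullback} and induction on $r$, the cofiber of $C_r(n)\to W\Omega_R/2^r$ also lies in degrees $>n$. Therefore $C_r(n)\simeq\tau^{\le n}(W\Omega_R/2^r)$. The claim about $\mu$ follows, since $\mu$ acts invertibly on the graded pieces of the Tate construction.

It follows that $\Fil^n\TR^r(R)$ is $n$-connective, with bottom homotopy group $H^n(C_r(n))$. It also follows that the induced filtration on $\TR^r(R)/\mu$ has quotients $\Sigma^nH^n(C_r(n))$, so that it is the Postnikov filtration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $X=\TRR^r(R,\id)$, with its multiplicative filtration. It is an algebra over $\lim_r\TRR^r(k,\id)$, which is $H\underline{W(k)}$ by \cite{DMP24}. So each $\Fil^iX$ is an $H\uZ$-module, and $\tr\circ\res=2$ on its homotopy. By Lemma \ref{dRW} we have restriction and transfer maps for the group $G$,
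\[
\res\colon\pi^G_{i\sigma}\Fil^iX\to W_r\Omega^i_R,\qquad
\tr\colon W_r\Omega^i_R\to\pi^G_{i\sigma}\Fil^iX.
\]
We shall show that $\res$ is surjective and that $\tr$ vanishes on $2$-torsion.

By Theorem \ref{B}(i) we have $\gr^0X=H\underline{W_r(R)}$. Since $\Fil^1X$ is connective, every $x\in W_r(R)$ lifts to some $\tilde x\in\pi_0^GX$. The groups $\pi^G_\sigma$ and $\pi^G_{\sigma+1}$ of $\gr^0X$ vanish, so
\[
\pi^G_\sigma\Fil^1X\cong\pi^G_\sigma X.
\]
The circle action and the stable splitting $\T_+\simeq S^0\vee S^\sigma$ give a map of $G$-spectra $d\colon\Sigma^\sigma X\to X$. Then $d\tilde x\in\pi^G_\sigma\Fil^1X$ lifts $dx$. The elements $x$ and $dx$ generate the ring $W_r\Omega^*_R$, so $\res$ is surjective for all $i$.

By \cite[I.3.2 and I.3.4]{Ill}, the $2$-torsion in $W_r\Omega^i_R$ is $\sV^{r-1}\Omega^i_R+d\sV^{r-1}\Omega^{i-1}_R$. In view of the identity $\sV(\omega\,dy)=\sV(\omega)\,d\sV(y)$, the $2$-torsion in $W_r\Omega^*_R$ is the ideal generated by the elements $\sV^{r-1}x$ and $d\sV^{r-1}x$ with $x\in R$. Now $\THR(R,\id)$ is an $H\underline R$-algebra, so $\tr(x)=2x=0$ in $\pi_0^G\THR(R,\id)$. Both $\sV$ and $d$ are maps of $G$-spectra, and so they commute with $\tr$. Hence $\tr$ kills the generators of the ideal. It kills the whole ideal, by the formula $\tr(\omega\cdot\res z)=\tr(\omega)\cdot z$ and the surjectivity of $\res$.

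The group $W_r\Omega^i_R$ has bounded exponent, so it is a direct sum of cyclic groups. Let $\omega$ generate a summand of order $2^s$, and choose a lift $\tilde\omega\in\pi^G_{i\sigma}\Fil^iX$. Then
\[
2^s\tilde\omega=\tr\res(2^{s-1}\tilde\omega)=\tr(2^{s-1}\omega)=0.
\]
So $\tilde\omega$ extends to an $H\uZ$-linear map $\Sigma^{i\sigma}H\underline{\Z/2^s}\to\Fil^iX$. Together these give a map $\Sigma^{i\sigma}H\underline{W_r\Omega^i_R}\to\Fil^iX$ which is the identity on the underlying $\pi_i$.

By Theorem \ref{B}(i) and Lemma \ref{dRW}, we have $\gr^n\TRR^r(k,\id)=\Sigma^{n\rho}H\underline{W_r(k)}$. By Lemma \ref{even}, $\mu$ lifts to a class $\bar\mu\in\pi^G_\rho\Fil^1\TRR^r(k,\id)$. Multiplying by its powers, we obtain a filtered map
\[
\bigvee_{i,j\ge0}\Sigma^{i\sigma+j\rho}H\underline{W_r\Omega^i_R}\to X,
\]
where the summand indexed by $(i,j)$ has filtration $i+j$. On $\Sigma^{-n\rho}\gr^n$ it induces
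\[
\bigvee_{i\le n}\Sigma^{-i}H\underline{W_r\Omega^i_R}\to\TRR^r(n)(R,\id).
\]
This is an equivalence on underlying spectra by Lemma \ref{dRW}. On both sides the restriction from fixed points is an equivalence, on the right by Theorem \ref{B}(i). So it is an equivalence of $G$-spectra. Both filtrations are complete, the first because $W_r\Omega^i_R=0$ for $i>\dim R$, and the second by Theorem \ref{A}. This proves the theorem.
\end{proof}

\begin{remark}
On components of geometric fixed points, Theorem \ref{C} gives a natural finite filtration of $\pi_0\TRR^r(R,\id)^{gG}$ with quotients $W_r\Omega^i_R/2$. For fields, a filtration with these quotients was found by Dotto \cite{Dot}. For $r=1$, the ring being filtered is H{\o}genhaven's $R\otimes_{R^2}R$.
\end{remark}

\begin{example}
Let $\alpha$ be a non-trivial involution of a smooth domain $R$ such that $R^\alpha$ is smooth. Any non-trivial involution of a smooth affine curve is an example. We apply Theorem \ref{B}(ii), and Lemma \ref{dRW} for both $R$ and $R^\alpha$. It follows that $\TRR^r(R,\alpha)/\bar\mu$ has a finite filtration with quotients $\Sigma^{n\sigma}HM_n$. Here $M_n$ is a Mackey functor whose restriction map is the pullback $W_r\Omega^n_{R^\alpha}\to W_r\Omega^n_R$.
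\end{example}

\begin{remark}\label{incomplete}
Completeness requires a finiteness hypothesis. Let $R=\F_2[x_1,x_2,\dots]$ and $X=\THR(R,\id)$. The spectral sequence of the filtration on $X^G$ is a filtered colimit of spectral sequences which degenerate, by the proof of Theorem \ref{C}. So the groups $\pi_0^G(X/\Fil^nX)$ form a tower of surjections with kernels $\Omega^n_R\ne0$, and its limit is uncountable. Since $\pi_0^GX$ is countable, the filtration is not complete. This has no counterpart for $\THH$. The ring $R$ is quasisyntomic, so such a hypothesis is also needed for the completeness statement of \cite[Theorem 1.1]{Park} at the prime $2$. The theorem of Park that we use concerns semiperfectoid rings and is not affected.
\end{remark}

\end{document}
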